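\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\mathcal T}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Init}{{\sf Init}}
\newcommand{\Update}{{\sf Update}}
\newcommand{\est}{{\sf est}}
\newcommand{\Comp}{({\sf Comp}_f)}
\newcommand{\ol}{\overline}

\begin{document}

\title{On the Correctness of Invariant Synthesis\\ for Parametric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the invariant synthesis
method of Peuter and Sofronie-Stokkermans is partially correct. From a
state which violates a generated constraint we build a bad transition,
without touching the parameters. The proof applies to invariants with
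arbitrary quantifiers and does not require the candidate invariants to
be local. It uses one proviso which is missing from the original
statement, and which concerns only background axioms that mix parameters
with eliminated symbols. We show that the statement is false without it.
\end{abstract}

\section{Introduction}

A safety property $\Psi$ of a transition system is usually proved by
finding an inductive invariant which entails it. One can search for such
an invariant by strengthening $\Psi$ step by step. If the search fails,
one would like to conclude that no invariant exists in the chosen
language.

\smallskip\noindent
In \cite{Dillig}, Dillig et al.\ strengthen numerical properties by
abduction. Ghilardi and Ranise \cite{GR} use backward reachability for
array-based systems. The procedure of Karbyshev et al.\ \cite{KBIRS} can
report that no universal invariant exists; it justifies this answer by
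an abstract error trace.

\smallskip\noindent
In \cite{PS}, Peuter and Sofronie-Stokkermans strengthen $\Psi$ by
symbol elimination in local theory extensions. Their main result
\cite[Thm.~9]{PS}, restated in \cite{PMS}, says that both the positive
and the negative answers of this method are correct. Its proof is an
induction which calls on a theorem from \cite{S18}: symbol elimination
yields the weakest universal constraint on the parameters. The argument
for weakest constraints (cf.\ the proof of \cite[Thm.~5]{PS}) adds the
competing constraint to the base theory, transfers completability to the
enlarged theory \cite{IS}, derives locality from completability, and
then applies hierarchical reasoning \cite{S05}. We know of no simpler
proof in the literature.

\medskip\noindent
{\bf Our contribution.} We replace this sequence of results by a
construction inside a single structure. The competing invariant plays no
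part in the construction, so nothing has to be transferred to it.
\begin{itemize}
\item We prove partial correctness from the definitions, with three
  short lemmas and no imported theorem (Sects.~\ref{elim}
  and~\ref{synth}). The conclusion is stronger than in \cite{PS}: a
  negative answer excludes all invariants over the parameters, universal
  or not.
\item We show that \cite[Thm.~9]{PS} is false if its hypotheses are read
  literally, and that no other way of computing the constraints would
  save it (Sect.~\ref{example}). We therefore add a proviso,~(S). It
  holds whenever no background axiom contains both a parameter and a
  non-parameter, as in all the invariant synthesis examples of
  \cite{PS}.
\item We remove the locality assumption on the candidate invariants and
  obtain a short termination proof (Sect.~\ref{refine}).
\end{itemize}

\noindent
{\bf Illustration.} The introductory example of \cite{PS} has the
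updates $a'(x) \approx a(x)+1$, $d_1' \approx a'(i)$,
$d_2' \approx a'(i+1)$, $i' \approx i+1$ and the property
$\Psi = (d_1 \le d_2)$. Eliminating $i$ and the primed symbols gives
$\Gamma = \forall x\,(a(x) \le a(x+1))$. If a state violates $\Gamma$,
we can move $i$ to an offending position, and then $\Psi$ fails after
one step. An invariant which does not mention $i$ cannot notice the
move. So if it entails $\Psi$, it must entail $\Gamma$. Our proof is the
general form of this argument.

\smallskip\noindent
The ingredients have precedents. Lemma~\ref{ack} is Ackermann's
reduction \cite{Ack}, which is used in the same way for array variables
in \cite{KBGM}. The second half of Lemma~\ref{repair} adapts the link
between locality and partial models from \cite{S05,IS}. The final
induction is that of \cite[Lemma~8]{PS}. In \cite{S25},
Sofronie-Stokkermans characterizes uniform interpolants by a related
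model extension property, and also treats symbols which occur together
in an axiom with special care.

\medskip\noindent
{\em Structure of the paper.} Section~\ref{prelim} fixes the
terminology. Section~\ref{elim} describes symbol elimination.
Section~\ref{synth} contains the correctness proof and the
counterexample. Section~\ref{refine} discusses refinements and
termination, and Section~\ref{concl} concludes.

\section{Preliminaries}
\label{prelim}

Signatures may be many-sorted. We identify a finite set of formulae with
its conjunction.

\subsection{Verification problems for parametric systems}

A system has a base theory $\T_0$ with signature $\Pi_0$ and finitely
many further function symbols, possibly of arity $0$. These are divided
into {\em parameters} $\Sigma_P$, which may occur in invariants, and
{\em non-parameters}. A {\em parameter formula} is a sentence over
$\Pi_0 \cup \Sigma_P$. We write $\A \sim \B$ if the structures $\A$ and
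$\B$ have the same reduct to $\Pi_0 \cup \Sigma_P$. In this case they
satisfy the same parameter formulae.

The {\em states} are the models of a background theory
$\T_S \supseteq \T_0$, and entailment between formulae about states is
understood modulo $\T_S$. The initial states are given by a formula
$\Init$. A formula $\Update$ relates the symbols $f$ in a set $F$ to
their new values $f'$, and $\phi'$ is $\phi$ with every $f \in F$
primed.\footnote{Parameters may belong to $F$, as they do in the
examples of \cite{PS}. Otherwise $\Psi' = \Psi$ and there is nothing to
strengthen.} Thus a model of $\T_S \cup \Update$ consists of a state and
a {\em successor} of it. The background theory holds at all times, so a
successor is again a state. This is automatic if the axioms mention no
updated symbol, and it is also used in \cite{PS}, where equivalences
modulo $\T_S$ are applied to primed formulae.

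A sentence $J$ is an {\em inductive invariant} if $\Init \models J$ and
every successor of a state satisfying $J$ satisfies $J$.

\subsection{Local theory extensions}

Consider an extension $\T \subseteq \T \cup \K$ by a finite set $\K$ of
clauses which axiomatize new {\em extension symbols}. We always assume
that each variable of a clause occurs below an extension symbol. An
{\em extension term} is a term headed by an extension symbol. For a
ground formula $G$, let $\est(\K,G)$ be the set of ground extension
terms occurring in $\K$ or $G$. Let $\K[G]$ be the finite set of ground
instances of $\K$ all of whose extension terms lie in $\est(\K,G)$. We
use two standard notions \cite{S05,IS}.
\begin{description}
\item[Locality.] For every finite set $D$ of ground clauses, possibly
  with new constants: if $\T \cup \K[D] \cup D$ is satisfiable, then so
  is $\T \cup \K \cup D$.
\item[$\Comp$.] Take a model of $\T$ and interpret the extension symbols
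  in it by partial functions with finite domains. Suppose that each
  clause of $\K$ is true under every valuation for which all its terms
  are defined. Then the partial functions extend to total functions on
  the same universe which satisfy $\K$.
\end{description}

\section{Symbol elimination}
\label{elim}

Call a symbol {\em hidden} if it is not in $\Pi_0 \cup \Sigma_P$.
Non-parameters, primed symbols and Skolem constants are hidden. Let $H$
be a ground formula. Take a variable $z_t$ for every subterm $t$ of $H$
with a hidden head symbol, and put
\[
f(\ol u)^* := z_{f(\ol u)} \ \text{ if $f$ is hidden}, \qquad
f(\ol u)^* := f(\ol u^*) \ \text{ otherwise}.
\]
Let $H^*$ be obtained by applying $^*$ to the terms of $H$ and adding
the congruence conditions
$\ol u^* \approx \ol w^* \rightarrow z_{f(\ol u)} \approx z_{f(\ol w)}$
for all subterms $f(\ol u), f(\ol w)$ of $H$ with $f$ hidden. Define the
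universal parameter formula
\[
\Gamma_H := \forall \ol z\, \neg H^* .
\]
Up to equivalence modulo $\T_0$, this is what the method of \cite{S18}
(Algorithm~1 in \cite{PS}) returns once it has collected the instances
$H$. That method does two more things. It abbreviates parameter terms by
constants and expands them again at the end, whereupon their congruence
conditions become valid. In between, it uses quantifier elimination in
$\T_0$ to remove the variables $z_t$ which occur below no parameter.
Neither step changes the meaning of the formula.

\begin{lem}
\label{ack}
$\A \not\models \Gamma_H$ iff $H$ has a model $\B$ with $\B \sim \A$.
\end{lem}
{\em Proof:} Given $\B$, assign to each $z_t$ the value of $t$ in $\B$.
Then $H^*$ is true in $\A$.

Conversely, choose values for $\ol z$ which make $H^*$ true in $\A$. For
every subterm $f(\ol u)$ of $H$ with $f$ hidden, let $f$ map the values
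of $\ol u^*$ to the value of $z_{f(\ol u)}$. The congruence conditions
make this well defined. Define the hidden functions arbitrarily
elsewhere. By induction, every subterm $u$ of $H$ now has the value of
$u^*$, so $H$ is true. \QED

\section{Goal-oriented invariant synthesis}
\label{synth}

Let $\Psi$ be a universal parameter formula. The method of
\cite[Algorithm~2]{PS} computes {\em candidates} $I$ as follows.

\begin{quote}
$I := \Psi$; \ {\bf while} $I$ is not an inductive invariant {\bf do}\\
\hspace*{1.5em}{\bf if} $\Init \not\models I$ {\bf then return}
``no invariant'';\\
\hspace*{1.5em}instantiate $\T_S \cup I \cup \Update \cup \neg I'$ to a
ground formula $H$;\\
\hspace*{1.5em}$I := I \wedge \Gamma_H$;\\
{\bf return} $I$.
\end{quote}

\noindent
Every candidate is a universal parameter formula which entails $\Psi$.
The instantiation is specified below. Of the assumptions (A1)--(A5) in
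\cite{PS}, (A1) and (A4) serve to make the steps effective, and we do
not need them. From the others we use the following.

\begin{description}
\item[(U)] $\Update$ consists of one axiom
  $\forall \ol x\, U_f(\ol x, f'(\ol x))$ for each $f \in F$, where
  $U_f(\ol x,y)$ is quantifier-free, contains no primed symbol, and
  $\T_S \models \forall \ol x\, \exists y\, U_f(\ol x,y)$.
\item[(L)] For each candidate $I$ there is a chain
  $\T_P \subseteq \T_P \cup \K_1 \subseteq \dots \subseteq
  \T_P \cup \K_1 \cup \dots \cup \K_m$
  of local extensions with $\Comp$, ending in $\T_S \cup I$ or in
  $\T_S$. Here $\T_P \supseteq \T_0$ is any set of parameter formulae.
\end{description}

\noindent
Assumption (A3) says that $U_f$ is a conjunction of implications
$\phi_i(\ol x) \rightarrow C_i(\ol x,y)$ with exclusive and exhaustive
guards, each $C_i$ being solvable for $y$ under its guard. This implies
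(U). As in the examples of \cite{PS}, we may also order $F$ and let
$U_f$ contain earlier primed symbols; $y$ must then exist modulo $\T_S$
and the earlier updates. Assumptions (A2) and (A5) give (L), with
$\T_P = \T_0$ and a chain ending in $\T_S \cup I$. Our proviso is:

\begin{description}
\item[(S)] If a clause of $\K_j$ contains a parameter which is an
  extension symbol of $\K_j$, then it contains no non-parameter.
\end{description}

\noindent
An axiom may thus constrain a non-parameter in terms of parameters,
provided that these were introduced lower in the chain.

\smallskip
We continue the chain with the update axioms $\K_{m+1}, \dots, \K_n$,
each having its $f'$ as the only extension symbol. Instantiation is
hierarchical, as in \cite{PS}. Write $I = \forall \ol x\, \theta(\ol x)$
with $\theta$ quantifier-free, take Skolem constants $\ol d$, and put
\[
G_n := \neg\theta'(\ol d), \qquad
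G_{j-1} := G_j \wedge \K_j[G_j] \quad (j = n, \dots, 1).
\]
Then $H$ is $G_0$, possibly together with further ground instances of
$\T_S \cup I \cup \Update$.

\begin{lem}[Repair]
\label{repair}
Let $\T \subseteq \T \cup \K$ be one of the $n$ extensions, $G$ a ground
formula and $\B \models \T \cup \K[G]$. Then $\K$ can be made true in
$\B$ by changing only the extension functions, and only at points where
no subterm of $G$ evaluates them.
\end{lem}
{\em Proof:} Let $\K$ be the update axiom for $f$. At each point $\ol a$
where $U_f(\ol a, f'(\ol a))$ fails, give $f'$ a value which makes it
true; such a value exists by (U). Since $\B \models \K[G]$, none of
these points is used by $G$.

Now let the extension be local with $\Comp$, and put $E = \est(\K,G)$.
Restrict the extension functions of $\B$ to the finitely many points
where the terms in $E$ evaluate them. By $\Comp$, it suffices to rule
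out a clause $C \in \K$ and elements $\ol a$ such that $C(\ol a)$ is
false although all its terms are defined. Suppose they exist, and name
$\ol a$ by new constants. Go through the extension terms of $C(\ol a)$
from the inside out. The current term $f(\ol u)$ is defined, so there is
$f(\ol t) \in E$ with $\B \models \ol u \approx \ol t$. Record these
equations and replace $f(\ol u)$ by $f(\ol t)$. Let $D$ consist of the
recorded equations and the negated literals of the final clause. (Terms
headed by symbols outside the signature of $\T \cup \K$ are read as new
constants.)

Then $\B \models D$ and $D \models \neg C(\ol a)$. All extension terms
of $D$ lie in $E$, so $\K[D] \subseteq \K[G]$. Hence $\B$ satisfies
$\T \cup \K[D] \cup D$, whereas $\T \cup \K \cup D$ is unsatisfiable.
This contradicts locality. \QED

\begin{lem}[Meaning of one iteration]
\label{step}
Let $\A$ be a state which satisfies $I$. Then
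$\A \not\models \Gamma_H$ iff some state $\B \sim \A$ has a successor
which violates $I$.
\end{lem}
{\em Proof:} Such a state $\B$ satisfies $I$. Together with its
successor and suitable values for $\ol d$ it is a model of $H$. So
$\A \not\models \Gamma_H$ by Lemma~\ref{ack}.

Conversely, let $\A \not\models \Gamma_H$. We show for $j = 0, \dots, n$
that there is $\B \sim \A$ with
\[
\B \models \T_P \cup \K_1 \cup \dots \cup \K_j \cup G_j .
\]
For $j = 0$ this is Lemma~\ref{ack}, because $\T_P$ consists of
parameter formulae true in $\A$. To pass from $j-1$ to $j$, apply
Lemma~\ref{repair} to $\K_j$ and $G_j$. Then undo all changes made to
parameters, so that again $\B \sim \A$. By (S), a clause of $\K_j$
affected by this undoing is a parameter formula; it holds in $\A$ and
therefore in $\B$. The lower levels do not contain the changed symbols.
Finally, $G_j$ stays true because all its terms keep their values.

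For $j = n$ we have a model of
$\T_S \cup \Update \cup \neg\theta'(\ol d)$, as required. \QED

\begin{thm}[Partial correctness]
\label{main}
Assume {\rm (U)}, {\rm (L)} and {\rm (S)}; in particular, {\rm
(A1)--(A5)} and {\rm (S)} suffice. Call a parameter formula a
{\em solution} if it is an inductive invariant and entails $\Psi$. Then
every solution entails every candidate. If the algorithm returns $I$,
then $I$ is universal and is the weakest solution. If it returns ``no
invariant'', then there is no solution.
\end{thm}
{\em Proof:} Let $J$ be a solution. It entails the first candidate
$\Psi$. Suppose that it entails a candidate $I$, and that some state
$\A \models J$ violates $\Gamma_H$. By Lemma~\ref{step}, a state
$\B \sim \A$ has a successor which violates $I$. But $\B \models J$, so
this successor satisfies $J$, and hence $I$. This contradiction shows
that $J$ entails the next candidate $I \wedge \Gamma_H$.

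A returned candidate is a solution by the loop condition, and it is the
weakest one by what we have just shown. If a solution $J$ exists, then
$\Init \models J \models I$ for all candidates $I$, so the negative
answer is never given. \QED

\subsection{Example: the proviso cannot be dropped}
\label{example}

\begin{ex}
\rm
Let $\T_0$ be linear rational arithmetic, $\Sigma_P = \{v,f\}$, and let
$g$ be a non-parameter. For $k \in \mathbb N$ consider
\[
\begin{array}{r@{\ }l@{\qquad}r@{\ }l}
\T_S &= \T_0 \cup \{\forall x,y\ g(x) \le f(y)\}, &
\Init_k &= (v \approx 0 \wedge f(k) \le 0),\\[2pt]
\Update &= (v \ge 0 \rightarrow v' \approx g(0)) \wedge
           (v < 0 \rightarrow v' \approx v), &
\Psi &= (v \le 0).
\end{array}
\]
No $f$-term occurs in $\Psi$ or $\Update$, so the axiom of $\T_S$ is
never instantiated. The second candidate is therefore equivalent to
$v < 0$. It fails initially, and the answer is ``no invariant''.
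However, $v \le 0 \wedge f(k) \le 0$ is a universal solution, since it
implies $g(0) \le f(k) \le 0$.

Assumptions (A1)--(A5) hold. Finite partial functions $g,f$ which
satisfy the axiom can be completed with a single value lying between the
values of $g$ and those of $f$. This gives $\Comp$ and locality. Adding
the ground formula $\Init_k$ preserves locality. The two candidates are
satisfiable conditions on $v$ alone, so adding them preserves both
properties. Only (S) is violated.

A different elimination procedure would not help, as long as it does not
inspect $\Init$. Let $\Gamma$ be {\em any} universal parameter formula
with $\Psi \wedge \Gamma \wedge \Update \models \Psi'$. The state on
$\mathbb Q$ with $v = 0$ and $f = g = 1$ everywhere has a successor with
$v = 1$, so it falsifies an instance of $\Gamma$. This instance
evaluates $f$ at finitely many points. Choose $k \in \mathbb N$ outside
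them, change $f(k)$ to $0$, and let $g = 0$ everywhere. The new state
satisfies $\Init_k$ and still violates $\Gamma$. For this $k$ the
algorithm again gives the wrong answer.
\end{ex}

\noindent
The gap in the earlier argument is the transfer step. Completing partial
functions preserves a constraint on the parameters if the parameters are
left alone, but $\Comp$ does not promise this when they are extension
symbols themselves.

\section{Refinements}
\label{refine}

Instances of clauses which are parameter formulae can be omitted when
forming the $G_j$, since in the proof of Lemma~\ref{step} they hold in
every $\B \sim \A$ anyway. This justifies the shortcut proposed in
\cite[Sect.~3.2]{PS}. One may also split $\neg I'$, or a disjunction of
updates, into cases and conjoin the resulting constraints. The proof of
Lemma~\ref{step} applies to each case.

\subsection{Avoiding locality of the candidates}

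In (L) the chain may end in $\T_S$. So if $\T_S$ has a chain satisfying
(S), nothing needs to be assumed about the candidates. Taking
$\T_P = \T_S$ and $m = 0$ gives:

\begin{cor}
\label{free}
If all axioms of $\T_S$ are parameter formulae, then Lemma~\ref{step}
and Theorem~\ref{main} hold under {\rm (U)} alone.
\end{cor}

\noindent
In this case only the first paragraph of the proof of
Lemma~\ref{repair} is used. Locality remains useful for deciding the
tests in the loop.

\subsection{Termination}

The next result covers the flat order constraints of
\cite[Thm.~19]{PS}. The counting argument is taken from there.

\begin{thm}
Let $\T_0$ be linear rational arithmetic, let all symbols of the system
be parameters, and assume {\rm (U)}. Suppose that every atom of $\Psi$
and $\Update$ compares two terms by $<$, $\le$ or $\approx$, and that
each of these terms is a variable, a constant, or a (possibly primed)
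parameter applied to variables. Then the algorithm terminates.
\end{thm}
{\em Proof:} Let $\Psi$ have the prefix $\forall x_1 \dots x_k$. Let
${\sf Ter}$ be the finite set consisting of the $x_i$, the base
constants in $\Psi$ and $\Update$, and all terms
$g(x_{i_1}, \dots, x_{i_r})$ with $g \in \Sigma_P$, $r \ge 0$. Let
$\mathcal C$ be the class of formulae $\forall x_1 \dots x_k\, \theta$,
where $\theta$ is a Boolean combination of comparisons between members
of ${\sf Ter}$. Up to equivalence, $\mathcal C$ is finite, contains
$\Psi$ and is closed under conjunction.

By Corollary~\ref{free}, Lemma~\ref{step} applies. It shows that, up to
equivalence modulo $\T_S$, the next candidate depends only on the
meaning of $I$. For $I \in \mathcal C$ we may therefore compute it with
$m = 0$ and $H = G_0$. Write $x_i$ for $z_{d_i}$. The atoms of $H^*$
then compare members of ${\sf Ter}$ and variables $z_t$ for primed terms
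$t$. These variables occur below no function symbol, so quantifier
elimination for dense linear orders removes them and leaves comparisons
within ${\sf Ter}$. Thus all candidates lie in $\mathcal C$ up to
equivalence.

The algorithm strengthens $I$ only if some state $\A \models I$ has a
successor violating $I$. Then $\A \not\models \Gamma_H$ by
Lemma~\ref{step}. So each candidate is strictly stronger than the
previous one, and there are only finitely many iterations. \QED

\section{Conclusion}
\label{concl}

Each iteration of the method of \cite{PS} discards exactly those states
from which one can violate the current candidate by choosing the
non-parameters anew and taking one step. An invariant over the
parameters must discard these states too, and partial correctness
follows. The proof needs only that the axioms can be made true without
changing the parameters. Proviso (S) ensures this, and without it the
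theorem fails.

\end{document}
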